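\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cn}{\chi_{\mathrm{nc}}}
\newcommand{\cc}{\chi_{\mathrm c}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\CProj}{CProj}
\begin{document}

\title{C-projective transformations in arbitrary signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Yano--Obata Conjecture for geodesically complete pseudo-K\"ahler manifolds, in a form which covers discrete groups. Unless the manifold is complex projective space with a multiple of the Fubini--Study metric, the affine group has finite index in the c-projective group. We determine the largest possible index in every signature: it is two for definite metrics, but can be as large as the real dimension. For closed pseudo-K\"ahler manifolds, with the same exception, we show that the index is at most two.
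\end{abstract}

\maketitle

\section*{Introduction}

A curve in a pseudo-K\"ahler manifold $(M,J,g)$ is \emph{$J$-planar} if its acceleration is a complex multiple of its velocity. The biholomorphisms preserving these curves form the c-projective group $\CProj(J,g)$. It contains the group $\Aff(J,g)$ of biholomorphisms preserving the Levi-Civita connection. For the Fubini--Study metric on $\CP^n$, $n\ge2$, the two groups are $\mathrm{PSL}(n+1,\C)$ and $\mathrm{PU}(n+1)$. The Yano--Obata Conjecture says that, under a suitable global hypothesis, this is the only case in which their identity components differ.

For closed K\"ahler manifolds the conjecture was proved in \cite{FKMR,MR}. Calderbank, Eastwood, Matveev and Neusser \cite[Theorem 7.6]{CEMN} extended it to complete K\"ahler manifolds, and Matveev and Neusser \cite{MN} then showed that the index of $\Aff$ in $\CProj$ is at most two in that setting. In indefinite signature, where closed manifolds need not be complete, Bolsinov, Matveev and Rosemann \cite{BMR} treated identity components on closed manifolds. These results leave out complete indefinite metrics, as well as discrete groups on closed indefinite manifolds. In real projective geometry, Zeghib \cite{Z} asked for finiteness of the index in just these two situations.

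\smallbreak
Here we settle both c-projective problems. For a Hermitian signature $(p,q)$ with $n=p+q\ge2$, put
\[
\nu=\begin{cases}|p-q|&\text{if }p\ne q,\\ 2&\text{if }p=q,\end{cases}
\qquad
N(p,q)=2\max\{m\text{ odd}: m\nu\le n\}.
\]
Theorem~\ref{main} states that, apart from $\CP^n$, the index is at most $N(p,q)$ for complete manifolds and at most two for closed ones, and that $N(p,q)$ is attained in every signature. Since $N(n,0)=2$, it contains the c-projective results just quoted. On the other hand $N(q+1,q)=2n$, so the bound of \cite{MN} fails for complete indefinite metrics, already when $n=3$.

We use the local theory of \cite{ACG,BMR,CEMN}, the extended system of \cite{FKMR} and, following \cite{Z,MN}, the action of the group by M\"obius transformations on a pencil of metrics. The proof in \cite{CEMN} produces limit points from Cauchy sequences, which are not available in indefinite signature. We use two special families of geodesics instead. The first consists of null geodesics along which a non-real eigenvalue of the pencil is an affine function of time. The second forces two real eigenvalues to collide if their ranges overlap.

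Section~\ref{s:local} collects the local theory. Section~\ref{s:eigen} studies the eigenvalues globally, without reference to a group. The upper bounds are proved in Section~\ref{s:global}, and the extremal examples are constructed in Section~\ref{s:examples}.

\section{The mobility equation}\label{s:local}

Throughout, $(M,J,g)$ is a smooth connected pseudo-K\"ahler manifold of complex dimension $n\ge2$, possibly definite. \emph{Complete} means geodesically complete. We regard $TM$ as a complex bundle, with Hermitian form $h(X,Y)=g(X,Y)+ig(X,JY)$ of signature $(p,q)$. Traces, determinants and multiplicities are taken over $\C$. In estimates near a point, $|y|$ is the norm in a chart centred there.

\subsection{C-projectively equivalent metrics}

We recall some facts from \cite[\S\S4.3--4.4]{CEMN} and \cite[\S1.3]{BMR}. A \emph{solution} is a field $A$ of Hermitian endomorphisms satisfying the mobility equation
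\begin{equation}\label{mob}
(\nabla_XA)Y=h(Y,X)\Lambda+h(Y,\Lambda)X,\qquad \Lambda=\tfrac12\grad\tr A.
\end{equation}
The metrics c-projectively equivalent to $g$ are the metrics $g_A=|\det A|^{-1}g(A^{-1}\cdot,\cdot)$, where $A$ is an invertible solution. The connection of $g_A$ satisfies
\begin{equation}\label{conn}
\nabla^A_XX=\nabla_XX+\Upsilon(X)X-\Upsilon(JX)JX,\qquad \Upsilon=-d\log|\det A|,
\end{equation}
and it equals $\nabla$ if and only if $A$ is parallel. Let $\eta=g^{-1}\mathrm{vol}(g)^{1/(n+1)}$. The same expression formed from $g_A$ is $\eta A$. The vector space $\mathcal S$ of all $\eta A$, with $A$ any solution, is preserved by $\CProj(J,g)$. Its dimension is the \emph{mobility} of $g$.

\subsection{Killing fields and integrals}

Fix a solution $A$. Write $\det(s-A)=\cc(s)\cn(s)$, where $\cc$ is the monic factor with constant coefficients of highest degree and $\cn(s)=\sum_{r=0}^\ell(-1)^r\sigma_rs^{\ell-r}$. The roots of $\cc$ and $\cn$ are called the \emph{constant} and \emph{nonconstant eigenvalues}. The following hold in every signature \cite[\S\S5.4--5.5]{CEMN}.
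\begin{itemize}
\item The fields $J\grad\sigma_r$ are commuting holomorphic Killing fields. In particular each $\nabla\grad\sigma_r$ is Hermitian. Moreover, $\nabla\Lambda$ commutes with $A$.
\item On a dense open set the roots of $\cn$ are simple eigenvalues of $A$, and $\grad\sigma_1,\dots,\grad\sigma_\ell$ are independent over $\C$.
\item Along a geodesic $\gamma$, the following functions of $s$ are independent of time:
\[
P(s)=\cn(s)\,h\bigl((s-A)^{-1}\dot\gamma,\dot\gamma\bigr),\qquad Q(s)=d\cn(s)(J\dot\gamma).
\]
(The quadratic integrals go back to Topalov \cite{Top}.)
\end{itemize}
Let $M^0$ be the set where the $\grad\sigma_r$ are independent over $\C$. Its complement is a proper analytic subset, so $M^0$ is open, dense and connected.

If $\Pi$ is the spectral projection of an isolated group of eigenvalues, then by \eqref{mob} their sum $\tau$ satisfies
\begin{equation}\label{dtau}
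d\tau(Y)=h(\Pi Y,\Lambda)+h(\Pi\Lambda,Y).
\end{equation}
In particular, the gradient of a simple real eigenvalue lies in its eigenline, which is non-null. For $s\in\C$ put $W(s)=\sum_r(-1)^rs^{\ell-r}\grad\sigma_r$, so that $W(s)=\grad\cn(s)$ for real $s$.

\begin{lem}\label{jet}
Let $c\in\C$ be a root of $\cn$ at $x$.
\begin{enumerate}
\item At $x$ we have $W(c)\in\ker(c-A)$.
\item If $d\cn(c)=0$ at $x$, then $\nabla W(c)$ is nonzero at $x$, with image in $\ker(c-A)$. Hence $\cn(c)$ is not $O(|y|^3)$.
\item If $c\in\R$ and, near $x$, the roots of $\cn$ close to $c$ all lie in $[c,\infty)$, then $c$ is a simple root of $\cn$ at $x$.
\end{enumerate}
\end{lem}

\begin{proof}
Differentiating the determinant with \eqref{mob} gives the polynomial identity $(s-A)W(s)=-2\cn(s)\Lambda$. This and its derivative prove (1) and the assertion about the image in (2). Suppose $\nabla W(c)$ vanished at $x$. Then the Killing fields with potentials $\operatorname{Re}\cn(c)$ and $\operatorname{Im}\cn(c)$ would have zero $1$-jet there. Thus $\cn(c)\equiv0$, contrary to the choice of $\cc$.

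In (3), let $k$ be the multiplicity. The sum of the $k$ roots close to $c$ is smooth and has a minimum at $x$. So each of them is $c+O(|y|^2)$, and $\cn(c)=O(|y|^{2k})$. By (2), $k=1$.
\end{proof}

For a simple real root $\xi_j$ of $\cn$, put
\[
\Delta_j=\cn'(\xi_j),\qquad\Theta_j=\Delta_j\,g(\grad\xi_j,\grad\xi_j).
\]
Suppose that $\xi_j$ is a simple eigenvalue of $A$, with projection $\Pi_j$. Evaluating $P$ and $Q$ at $s=\xi_j$ gives $Q(\xi_j)=-\Delta_j\,d\xi_j(J\dot\gamma)$ and
\begin{equation}\label{geod}
P(\xi_j)=\Delta_j\,h(\Pi_j\dot\gamma,\Pi_j\dot\gamma),\qquad
\Theta_jP(\xi_j)=\Delta_j^2\dot\xi_j^2+Q(\xi_j)^2 .
\end{equation}

\subsection{Local classification}

We need the following case of the normal form of \cite{ACG,BMR}; see \cite[Theorem 5.21]{CEMN}. Suppose that the roots $\xi_1,\dots,\xi_\ell$ of $\cn$ are real. Near each point of a dense open set, $M$ is the product of a domain with coordinates $\xi_j,t_r$ $(1\le j,r\le\ell)$ and a pseudo-K\"ahler manifold $(S,J_S,g_S,\omega_S)$ carrying a parallel Hermitian endomorphism $A_S$ with characteristic polynomial $\cc$, and
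\begin{equation}\label{normal}
g=\sum_j\Bigl(\frac{\Delta_j}{\Theta_j}d\xi_j^2+\frac{\Theta_j}{\Delta_j}\Bigl(\sum_r\sigma_{r-1}(\hat\xi_j)\theta_r\Bigr)^2\Bigr)+g_S(\cn(A_S)\cdot,\cdot).
\end{equation}
Here $\Theta_j$ depends only on $\xi_j$, the $\sigma_{r-1}(\hat\xi_j)$ are the elementary symmetric functions of the roots other than $\xi_j$, and $\theta_r-dt_r$ is a primitive of $(-1)^r\omega_S(A_S^{\ell-r}\cdot,\cdot)$ on $S$. On the \emph{horizontal} distribution, the common kernel of the $d\xi_j$ and $\theta_r$, we have $J=J_S$ and $A=A_S$. Furthermore,
\begin{equation}\label{normalJ}
A\partial_{\xi_j}=\xi_j\partial_{\xi_j},\quad J\partial_{\xi_j}=\frac{K(\xi_j)}{\Theta_j},\quad\text{where}\quad K(s)=\sum_r(-1)^{r-1}s^{\ell-r}\partial_{t_r}.
\end{equation}
Conversely, these formulae define a pseudo-K\"ahler structure with a solution $A$ wherever all $\Theta_j$, $\Delta_j$ and $\cc(\xi_j)$ are nonzero.

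The volume form of \eqref{normal} is $\pm\prod_j\cc(\xi_j)\prod_{i<j}(\xi_i-\xi_j)$ times the wedge product of the $d\xi_j$, the $\theta_r$ and $\mathrm{vol}(g_S)$. Hence, by continuity, wherever $\xi_j$ is a simple eigenvalue with $d\xi_j\ne0$,
\begin{equation}\label{conseq}
d\Theta_j\wedge d\xi_j=0,\qquad \operatorname{div}\frac{\grad\xi_j}{\Theta_j\,\cc(\xi_j)}=0 .
\end{equation}

\section{Eigenvalues on complete and closed manifolds}\label{s:eigen}

\subsection{Reality}

Let $X$ be a null eigenvector of $A$ at some point, and let $\gamma$ be the geodesic with $\dot\gamma(0)=X$. By \eqref{mob}, $\nabla_{\dot\gamma}(A\dot\gamma)=h(\dot\gamma,\Lambda)\dot\gamma$. Since $\dot\gamma$ is parallel, it remains an eigenvector:
\begin{equation}\label{null}
A\dot\gamma=z(t)\dot\gamma,\qquad \dot z=h(\dot\gamma,\Lambda).
\end{equation}

\begin{prop}\label{real}
Suppose that $M$ is closed, or that $g$ is complete and some $s\in\R$ is nowhere an eigenvalue of $A$. Then the roots of $\cn$ are everywhere real, and $h(X,\Lambda)=0$ for every null eigenvector $X$ of $A$.
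\end{prop}

In the closed case, the idea of maximising the imaginary part is taken from \cite{BM} and \cite[Proposition 5.3]{BMR}.

\begin{proof}
The second assertion follows from the first. Otherwise we could rescale $X$ so that $h(X,\Lambda)=i$, and \eqref{null} would give infinitely many non-real eigenvalues. Suppose, then, that $\cn$ has a non-real root somewhere.

\emph{The complete case.} At some point there is a simple non-real eigenvalue $\xi$ with $d\xi\ne0$. By \eqref{dtau}, after replacing $\xi$ by $\bar\xi$ if necessary, it has an eigenvector $X$ with $h(X,\Lambda)\ne0$. Rescale $X$ so that $h(X,\Lambda)=s-\xi$. Eigenspaces of non-real eigenvalues are totally null and are preserved by $\nabla\Lambda$. So \eqref{null} applies, and $\ddot z=h(\dot\gamma,\nabla_{\dot\gamma}\Lambda)=0$ as long as $z\notin\R$. Thus $z(t)=\xi+t(s-\xi)$ on $[0,1]$. Then $s$ is an eigenvalue at $\gamma(1)$, a contradiction.

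\emph{The closed case.} Choose a point $x$ and a root $c$ of $\cn$ at $x$ for which $\operatorname{Im}c>0$ is maximal. Near $x$, let $c+z_1,\dots,c+z_k$ be the roots close to $c$. The functions $\sum z_i$ and $\sum z_i^2$ are smooth. Since $\operatorname{Im}z_i\le0$, we get $\operatorname{Im}z_i=O(|y|^2)$. Then $\operatorname{Re}\sum z_i^2=\sum(\operatorname{Re}z_i)^2+O(|y|^4)$ is critical at $x$, so $z_i=O(|y|)$.

The function $f=\cn(c)$ is a nonvanishing multiple of $z_1\cdots z_k$. By Lemma~\ref{jet}, $k\le2$ and the lowest nonzero Taylor term of $f$ has degree at most two. This term takes values in a half-plane, because $\operatorname{Im}z_1\le0$ if $k=1$, and $\operatorname{Im}(z_1z_2)=O(|y|^3)$ if $k=2$.

Let $E$ and $E'$ be the generalised eigenspaces of $c$ and $\bar c$ at $x$. They are totally null and dually paired by $h$. We have $2\,df(Y)=h(W(c),Y)+h(Y,W(\bar c))$, with $W(c)\in E$ and $W(\bar c)\in E'$. So if $df\ne0$, then $df$ maps $E$ or $E'$ onto $\C$. If $df=0$, then $H=\nabla W(c)$ is nonzero with image in $E$, and its adjoint $\nabla W(\bar c)$ has image in $E'$. The Hessian of $f$ is therefore $Y\mapsto h(HY_E,Y_{E'})$, which is again onto $\C$. Either way we have a contradiction.
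\end{proof}

When the roots of $\cn$ are real, we order them as continuous functions $\xi_1\le\dots\le\xi_\ell$ and write $\mathcal R=\bigcup_j\xi_j(M)$. This is a union of finitely many intervals of positive length.

\subsection{Separation on complete manifolds}

For definite metrics, the ranges of different eigenvalues are compared by joining two points with a geodesic. The proof below does not need geodesic connectedness.

\begin{prop}\label{sep}
Suppose that $g$ is complete, $\ell\ge2$, the roots of $\cn$ lie in $[0,1]$, and $\cc$ has no root in $(0,1)$. Then there is a constant $a\in(0,1)$ with $\xi_1\le a\le\xi_2$ on $M$.
\end{prop}

We keep these hypotheses throughout the subsection. By Bronshtein's theorem \cite{Br,PR}, the ordered roots of a monic real-rooted polynomial with smooth coefficients are locally Lipschitz. This has two consequences.

First, $\Theta_j$ becomes continuous on $M$ if we set it equal to zero where $\xi_j$ is a multiple root. On the open set $M_j=\{\Theta_j\ne0\}$ we have $d\xi_j\ne0$. So $\xi_j\in(0,1)$ is a simple eigenvalue there, and $\Theta_j$ is locally a function of $\xi_j$ by \eqref{conseq}.

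Secondly, $W(c)=0$ at any point where $c$ is a multiple root. Hence $M^0\subseteq M_j$, and $\Theta_j$ has a constant sign $\varepsilon_j$ on $M^0$. By \eqref{geod} and continuity,
\begin{equation}\label{sign}
\varepsilon_jP(\xi_j)\ge0\quad\text{along every geodesic, wherever }0<\xi_j<1 .
\end{equation}

Call a vector at a point of $M^0$, and the geodesic it generates, \emph{radial} if the vector is a real combination of the $\grad\xi_j$. For such a geodesic $Q=0$, and $P$ is a polynomial. As $|\Delta_j|\le1$, equation \eqref{geod} gives
\begin{equation}\label{speed}
|\dot\xi_j|=|\Theta_jP(\xi_j)|^{1/2}/|\Delta_j|\ge|\Theta_jP(\xi_j)|^{1/2}\quad\text{in }M_j .
\end{equation}
We say that a radial geodesic \emph{descends to $b$} if, on some interval $[0,T]$, it stays in $M_2$, has $\dot\xi_2<0$, and ends at $\xi_2=b$. Along this segment $\Theta_2$ is a function of $\xi_2$, which we call the \emph{profile}.

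\begin{lem}\label{sweep}
Let $\gamma_u$, $u\in[0,1]$, be a continuous family of radial geodesics starting at $x_u$, with $\dot\xi_2(0)<0$. Suppose that $b<\xi_2(x_u)$ and that $P_u$ has no zero in $[b,\xi_2(x_u)]$, for all $u$. If $\gamma_0$ descends to $b$, then so does every $\gamma_u$. If $\xi_2(x_u)$ is constant, the profiles agree.
\end{lem}

\begin{proof}
Descending to $b$ is an open condition on $u$. Suppose it holds for $u<u_1$, with profiles $\vartheta_u$. Since $\Theta_2$ is locally a function of $\xi_2$ on $M_2$, the value $\vartheta_u(s)$ is constant on each $u$-interval on which it is defined. This proves the last assertion. Decreasing $u$ until $u=0$ or $s=\xi_2(x_u)$, we also see that every value of $\vartheta_u$ is a value of $\vartheta_0$, or of $\Theta_2$ on the path $(x_u)$.

Hence there is $\delta>0$, independent of $u<u_1$, such that $|\Theta_2|\ge\delta$ and, by \eqref{speed}, $\dot\xi_2\le-\delta$ during the descent. The descent thus takes time at most $1/\delta$. By completeness and the continuity of $\Theta_2$, these bounds pass to $\gamma_{u_1}$, which therefore descends to $b$.
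\end{proof}

\begin{proof}[Proof of Proposition~\ref{sep}]
On $M^0$ let $e_1,e_2$ be the real multiples of $\grad\xi_1,\grad\xi_2$ with $h_j:=h(e_j,e_j)=\pm1$ and $d\xi_1(e_1)>0>d\xi_2(e_2)$. The radial vector $w_1e_1+w_2e_2$ at $x$, where $w_1\ge0$, $w_2>0$ and $w_1^2+w_2^2=1$, has
\begin{equation}\label{P}
P(s)=\bigl(h_1w_1^2(s-\xi_2(x))+h_2w_2^2(s-\xi_1(x))\bigr)\prod_{k\ge3}(s-\xi_k(x)).
\end{equation}
Let $a(x)$ be the infimum of the levels to which the geodesic of $e_2(x)$ descends. By \eqref{speed} and \eqref{P}, $\xi_1(x)\le a(x)<\xi_2(x)$. By Lemma~\ref{sweep}, $a$ is constant near any point where $a>\xi_1$. Since $M^0$ is connected and dense, it suffices to show that $a>\xi_1$ on all of $M^0$.

Suppose instead that $a(x_0)=\xi_1(x_0)=:c_0$, and put $\beta=\xi_2(x_0)$. The geodesic of $e_2(x_0)$ then has a nowhere zero profile $\vartheta$ on $(c_0,\beta]$. Move from $x_0$ along a short path in $M^0$ on which $\xi_2=\beta$ and $\xi_1$ increases, to a point $x$ with $\alpha:=\xi_1(x)>c_0$.

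As $w_1$ increases from $0$, the root $c$ of the first factor in \eqref{P} runs through $[\alpha,\beta)$ if $h_1=h_2$, and decreases from $\alpha$ to $-\infty$ if $h_1=-h_2$. Accordingly, for $c\in[\alpha,\beta)$ or $c\in(c_0,\alpha)$, let $\gamma_c$ be the corresponding geodesic from $x$. Its initial vector is joined to $e_2(x_0)$ by vectors of the same kind along our path, in such a way that the root never exceeds $c$. (Keep $w_1=0$ until we reach $x$ or $\xi_1$ reaches $c$, and then increase $w_1$.) By Lemma~\ref{sweep}, $\gamma_c$ descends to every $b\in(c,\beta)$, with profile $\vartheta$.

Since $c$ is a simple root of $P$, \eqref{speed} yields the following estimate.
\begin{enumerate}
\item[$(*)$] While $|\Theta_j|$ is bounded away from zero, an eigenvalue $\xi_j\le\beta$ moving towards $c$ reaches it within time $O(|\xi_j-c|^{1/2})$.
\end{enumerate}
So $\xi_2$ reaches $c$ at a finite time $T(c)$. At that time $\Theta_2=\vartheta(c)\ne0$, so $\xi_2$ is a simple root and
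\begin{equation}\label{nocoll}
\xi_1<c\quad\text{at }\gamma_c(T(c)).
\end{equation}

Suppose $h_1=-h_2$. Then $\xi_1$ starts at $\alpha>c$, where $\varepsilon_1P>0$, whereas $\varepsilon_1P<0$ on $(0,c)$. By \eqref{sign}, $\xi_1\ge c$ along $\gamma_c$, contradicting \eqref{nocoll}.

Suppose $h_1=h_2$. Then $(*)$ is uniform in $c$. The time at which $\xi_2$ reaches a level $b>c$ is continuous in $c$, so $(*)$ shows that $T$ is continuous on $[\alpha,\beta)$, and that $T(c)\to0$ as $c\to\beta$. Let $\mathcal C$ be the set of $c\in(\alpha,\beta)$ for which $\xi_1$ takes the value $c$ on $\gamma_c([0,T(c)])$. It is closed in $(\alpha,\beta)$, and it omits all $c$ near $\beta$. It contains all $c$ near $\alpha$, by $(*)$ for $j=1$, since $T(\alpha)>0$. We obtain a contradiction by showing that $\mathcal C$ is open.

Let $c\in\mathcal C$, and let $t$ be the first time at which $\xi_1=c$. By \eqref{nocoll}, $t<T(c)$, so $c$ is a simple eigenvalue at $\gamma_c(t)$. As $P(c)=0$, the vector $\dot\gamma_c(t)$ is orthogonal to its eigenline, by \eqref{geod}. If $d\xi_1$ vanished there, Lemma~\ref{jet} would give $W(c)=0$ and $\nabla_{\dot\gamma_c}W(c)=0$. The Jacobi field $JW(c)$ would then vanish along $\gamma_c$, which is impossible as $x\in M^0$. Hence $\gamma_c(t)\in M_1$.

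By \eqref{speed}, $\dot\xi_1>0$ at all times $t'$ just before $t$. For $c'$ near $c$, the geodesics $\gamma_{c'}$ stay in a compact subset of $M_1$ during a fixed time interval around $t$. Taking $t'$ close to $t$, and then $c'$ close to $c$, we see from $(*)$ that $\xi_1$ reaches $c'$ on $\gamma_{c'}$ before time $T(c')$. Thus $\mathcal C$ is open.
\end{proof}

\subsection{Absence of gaps on closed manifolds}

\begin{lem}\label{facet}
Let $M$ be closed, let $v$ be an endpoint of a component of $\mathcal R$, and let $F$ be a component of $\{\cn(v)=0\}$.
\begin{enumerate}
\item $F$ is a closed, nondegenerate, totally geodesic complex submanifold. Its normal bundle $N$ is the generalised $v$-eigenbundle of $A$.
\item Along $F$, $W(v)=0$ and $\nabla W(v)$ is a nonzero constant times the orthogonal projection onto $N$.
\item $A|_{TF}$ is a solution on $F$, whose nonconstant eigenvalues are the roots of $\cn(s)/(s-v)$.
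\end{enumerate}
\end{lem}

\begin{proof}
Replacing $A$ by $-A$, we may assume that $v$ is a left endpoint. By Lemma~\ref{jet}(3), it extends to a smooth simple root $\xi=\xi_j\ge v$ of $\cn$ near $F$. Then $F$ is a component of the zero set of the holomorphic Killing field $JW(v)$. So it is a totally geodesic complex submanifold with tangent space $\ker H$, where $H=\nabla\grad\xi=-\Delta_j^{-1}\nabla W(v)$ along $F$. Thus $\xi$ has a Morse--Bott minimum along $F$, of complex codimension $k=\operatorname{rank}H\ge1$.

Let $m_0\ge0$ be the multiplicity of $v$ in $\cc$. The derivative of $\xi$ along the divergence-free field in \eqref{conseq} is $1/(\Delta_j\cc(\xi))$. The flux of this field through the tube $\{\xi=v+\epsilon\}$ around $F$ is therefore comparable to $\epsilon^{k-1-m_0}$. It is independent of $\epsilon$, so $k=m_0+1$. By Lemma~\ref{jet}(2), the image of $H$ is then the whole generalised $v$-eigenspace. This proves (1), and shows that $H$ is invertible on $N$.

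The tubes are connected, so near $F$ the function $\Theta_j$ depends only on $\xi$. Along the geodesic with initial vector $Y\in N\setminus0$, the quotient $\Theta_j/(\xi-v)$ tends to $2\Delta_j\,g(HY,HY)/g(HY,Y)$ as we approach $F$. This limit is thus independent of $Y$ and of its base point, which proves (2).

By (1), equation \eqref{mob} restricts to $F$. Suppose that a constant $c\ne v$ is a root of $\cn$ on all of $F$. By Lemma~\ref{jet}(1), the gradient $W(c)$ is tangent to $F$, and so it vanishes on $F$. Then $\nabla W(c)$ annihilates $TF$. It is Hermitian with image in $TF$, so it also annihilates $N$. This contradicts Lemma~\ref{jet}(2), and proves (3).
\end{proof}

\begin{prop}\label{nogap}
If $M$ is closed, then $\mathcal R$ is connected.
\end{prop}

For definite metrics this is contained in the classification in \cite{ACGT}, which suggested the lattice argument below.

\begin{proof}
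Otherwise $\xi_k<s_0<\xi_{k+1}$ on $M$, for some $k$ and $s_0$. If $k\ge2$, we replace $M$ by the submanifold of Lemma~\ref{facet} with $v=\min\xi_1$. If $\ell-k\ge2$, we use $v=\max\xi_\ell$. Repeating this, we reduce to $\ell=2$, with ranges $[v_1,v_2]$ and $[v_3,v_4]$, where $v_1<v_2<v_3<v_4$.

By Lemma~\ref{facet}(2) there are constants $\lambda_i\ne0$ such that the Killing fields $K_i=JW(v_i)/\lambda_i$ have $2\pi$-periodic flows. So the $JW(s)$, $s\in\R$, span the Lie algebra of a Hamiltonian $2$-torus action. By \cite{At}, a Hamiltonian of such an action on a closed connected symplectic manifold is Morse--Bott, its local extrema are global, and its sets of minima and of maxima are connected. In particular $F_i=\{\cn(v_i)=0\}$ is connected.

We claim that $F_i$ meets $F_j$ whenever $i\le2<j$. Take a point where $\xi_2|_{F_i}$ attains its minimum $c$. There $\cn(c)|_{F_i}$ has a maximum. By Lemma~\ref{jet}, $W(c)$ is tangent to $F_i$, hence zero, and $\nabla W(c)$ annihilates the normal space. So $\cn(c)$ has a local, hence global, maximum on $M$, which means that $c=v_3$. Likewise the maximum of $\xi_2|_{F_i}$ is $v_4$.

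At a point of $F_i\cap F_j$, the fields $K_i$ and $K_j$ rotate two orthogonal nonzero subspaces with weight one. So they form a basis of the lattice of $2\pi$-periodic fields in the Lie algebra. Comparing the determinants of these four bases, we find that $(v_j-v_i)/|\lambda_i\lambda_j|$ is independent of $(i,j)$. Hence
\[
0=(v_3-v_1)(v_4-v_2)-(v_4-v_1)(v_3-v_2)=(v_2-v_1)(v_4-v_3),
\]
a contradiction.
\end{proof}

\section{Global results}\label{s:global}

\subsection{The Yano--Obata Conjecture with optimal index}

\begin{thm}\label{main}
Let $(M,J,g)$ be a connected pseudo-K\"ahler manifold of signature $(p,q)$ and complex dimension $n=p+q\ge2$. Suppose that it is not holomorphically isometric to $(\CP^n,c\,g_{FS})$ for any real $c\ne0$.
\begin{enumerate}
\item If $g$ is complete, then $[\CProj(J,g):\Aff(J,g)]\le N(p,q)$.
\item If $M$ is closed, then $[\CProj(J,g):\Aff(J,g)]\le2$.
\end{enumerate}
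In particular, in both cases every one parameter group of c-projective transformations is affine. For every $(p,q)$ there is a complete metric for which equality holds in \textup{(1)}.
\end{thm}

The last assertion is proved in Section~\ref{s:examples}. For the others, we assume from now on that $M$ is complete or closed and has a non-affine c-projective transformation $\phi$. Then $\phi^*g=g_A$ for a non-parallel invertible solution $A$, and the mobility is at least two.

\subsection{Mobility at least three}

If $M$ is closed and the mobility is at least three, then $M$ is $(\CP^n,c\,g_{FS})$ by \cite[Theorem 2]{FKMR}. Without any global hypothesis, \cite[Theorem 5]{FKMR} shows that in mobility at least three there are a constant $B$ and a function $\mu$ with
\begin{equation}\label{ext}
\nabla\Lambda=\mu\Id-BA,\qquad d\mu=-2B\,g(\Lambda,\cdot).
\end{equation}
This system implies the Tanno equation for $\tr A$. We use Tanno's theorem \cite{Tanno} in the following form (see \cite[\S\S6.6, 7.1]{CEMN}): \emph{if $Bg$ is positive definite and complete, and a non-parallel solution satisfies \eqref{ext}, then $M$ is $(\CP^n,c\,g_{FS})$.} The next lemma, which adapts the reparametrisation argument of \cite[\S7.1]{CEMN}, therefore settles the complete case.

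\begin{lem}
If a non-parallel invertible solution $A$ satisfies \eqref{ext}, and $g$ and $g_A$ are complete, then $Bg$ is positive definite.
\end{lem}

\begin{proof}
Put $f=\det A$ and $\kappa=h(A^{-1}\Lambda,\Lambda)$. From \eqref{mob} and \eqref{ext} we compute
\begin{gather*}
df=2f\,g(A^{-1}\Lambda,\cdot),\qquad d(\mu-\kappa)=-(\mu-\kappa)\,df/f,\\
\tfrac12\nabla^2f(X,X)=f\bigl(|h(A^{-1}\Lambda,X)|^2+(\mu-\kappa)h(A^{-1}X,X)-Bg(X,X)\bigr).
\end{gather*}
Let $Bg(X,X)\le0$. Multiplying $X$ by a unit complex number, we arrange that $df(JX)=0$. This condition persists along the geodesic $\gamma$ of $X$, because $J\grad f$ is Killing. Both $f(\mu-\kappa)$ and $f\,h(A^{-1}\dot\gamma,\dot\gamma)$ are constant along $\gamma$. Hence $2f\ddot f=\dot f^2-4Bg(X,X)f^2+\mathrm{const}$, and so $\dddot f=-4Bg(X,X)\dot f$.

Suppose $f$ is not constant on $\gamma$. As it has no zeros, it grows quadratically or exponentially at one end, and $\int dt/|f|$ converges there. But by \eqref{conn}, $\gamma$ is a geodesic of $g_A$ with affine parameter $\int dt/|f|$. By completeness of $g_A$, this end of $\gamma$ converges in $M$, contradicting $|f|\to\infty$.

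Thus $df$ vanishes on all $X$ with $Bg(X,X)\le0$. Unless $Bg$ is positive definite, such vectors span $TM$. Then $f$ would be constant and $A$ parallel.
\end{proof}

\subsection{Mobility two}

Now let $\mathcal S$ be spanned by $\eta$ and $\eta A$. As $0$ is nowhere an eigenvalue, Proposition~\ref{real} applies. For $\psi\in\CProj(J,g)$ write $\psi^*\eta=\eta(cA+d)$ and $\psi^*(\eta A)=\eta(aA+b)$. Then
\begin{equation}\label{action}
\psi^*g=g_{cA+d},\qquad\psi^*A=T_\psi(A),\qquad T_\psi(s)=\frac{as+b}{cs+d}.
\end{equation}
The map $\psi\mapsto T_\psi$ is a homomorphism onto a group $\Gamma\subseteq\mathrm{PGL}(2,\R)$, and $\psi$ is affine if and only if $c=0$. The index we seek is thus the cardinality of the orbit $\mathcal O=\Gamma\cdot\infty\subseteq\RP^1$.

Since $cA+d$ is invertible, no point of $\mathcal O$ is an eigenvalue anywhere. The eigenvalues at $\psi(x)$ are the images under $T_\psi$ of those at $x$. So $\Gamma$ permutes the constant eigenvalues and preserves $\mathcal R$. Let $\Gamma_1\subseteq\Gamma$ be the subgroup of finite index which preserves the orientation of $\RP^1$ and each component of $\mathcal R$.

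\begin{prop}\label{hyp}
If $\Gamma_1$ does not fix $\infty$, then $M$ is $(\CP^n,c\,g_{FS})$.
\end{prop}

\begin{proof}
Let $T=T_\psi\in\Gamma_1$ move $\infty$. It fixes the endpoints of each component of $\mathcal R$, so these are finite, and it has at most two fixed points. After an affine change of $A$ we may therefore assume that $(0,1)\subseteq\mathcal R\subseteq[0,1]$ and
\[
T(s)=\frac{\lambda s}{1+(\lambda-1)s},\qquad 0<\lambda\ne1 .
\]
The constant eigenvalues have finite orbits, so they lie in $\{0,1\}$. Replacing $\psi$ by its inverse if necessary, we have $T^k\to0$ on $[0,1)$.

\emph{Step 1: $\ell=1$.} At a generic point $x$ all $\xi_j$ are less than $1$, so they all tend to $0$ along $\psi^k(x)$. In the complete case this contradicts Proposition~\ref{sep} if $\ell\ge2$. In the closed case all $\xi_j$ vanish at an accumulation point, and Lemma~\ref{jet}(3) gives $\ell=1$.

We drop the index $j$. Now $\grad\xi=2\Lambda$ and $M^0=\{\Lambda\ne0\}$. On $M^0$, the function $\Theta=4g(\Lambda,\Lambda)$ is nonzero and is locally a function of $\xi$. Differentiating $\Theta$ and the identity $A\Lambda=\xi\Lambda$ gives
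\begin{equation}\label{hess}
\nabla_\Lambda\Lambda=\tfrac14\Theta'\Lambda,\qquad(\xi-A)\nabla_Y\Lambda=\tfrac14\Theta\,Y\quad\text{if }h(Y,\Lambda)=0 .
\end{equation}

\emph{Step 2: $\Theta$ is globally a function of $\xi$.} The flow $\Phi_\tau$ of $\Lambda$ is complete. This is clear if $M$ is closed. If $g$ is complete, note that by \eqref{hess} the trajectories in $M^0$ are reparametrised non-null geodesics. They have finite length in finite time, by the Cauchy--Schwarz inequality and the bound $\int|\Theta|\,d\tau=2\int|d\xi|\le2$.

For $x\in M^0$ consider the strictly monotone function $u_x(\tau)=\xi(\Phi_\tau x)$. Since $\mathcal L_\Lambda d\xi=\frac12\Theta'd\xi$, it does not change when $x$ moves along a level set of $\xi$. By connectedness of $M^0$, all the $u_x$ are translates of each other. Their common range is $T$-invariant, so it is $(0,1)$. As $\dot u_x=\Theta/2$, we get $\Theta=\Theta(\xi)$ for one nowhere zero function on $(0,1)$. By continuity, $M^0=\{0<\xi<1\}$.

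\emph{Step 3: $\Theta$ is quadratic.} By \eqref{action}, on the $\xi$-eigenline $\psi^*g$ is a constant times $(1+(\lambda-1)\xi)^{-2}g$, that is, a constant times $T'(\xi)g$. Hence $\Theta(T\xi)=C\,T'(\xi)\Theta(\xi)$ for a constant $C>0$. So $\rho=\Theta/(\xi(1-\xi))$ satisfies $\rho\circ T=C\rho$. Replacing $(A,\psi)$ by $(1-A,\psi^{-1})$ if necessary, we may assume $C\ge1$. Then $|\rho|$ is bounded away from zero near $0$.

It follows that $\xi$ vanishes at some point $x$. In the closed case this is clear. In the complete case, a unit speed geodesic tangent to $\Lambda$ has $\dot\xi^2=|\Theta(\xi)|$, and so it reaches $\xi=0$ in finite time.

Every neighbourhood of $x$ contains points with any sufficiently small value of $\xi>0$. By \eqref{hess}, the cluster values of $\Theta'/4$ at $0$ are therefore eigenvalues of $\nabla\Lambda$ at $x$. They form a connected finite set, so $\Theta'/4$ has a limit $B$. Then $\rho\to4B\ne0$, which forces $C=1$ and $\rho\equiv4B$. Thus $\Theta=4B\xi(1-\xi)$. As before, $\xi$ also attains the value $1$.

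\emph{Step 4: $Bg$ is positive definite.} On $M^0$ let $E_\xi,E_0,E_1$ be the generalised eigenbundles of $A$. By \eqref{hess}, the eigenvalues of $\nabla\Lambda$ on them are $B(1-2\xi)$, $B(1-\xi)$ and $-B\xi$ respectively. The bundle $V=E_\xi\oplus E_0$ extends smoothly to $x$, where $\nabla\Lambda|_V$ has the single eigenvalue $B$.

Since $\xi$ has a minimum at $x$, the form $g(\nabla\Lambda\,\cdot,\cdot)$ is positive semidefinite there, and hence positive definite on $V$. The endomorphism $\nabla\Lambda|_V$ is self-adjoint for this form. So it equals $B\Id$, and $Bg$ is positive definite on $V$. The same argument at a maximum of $\xi$ applies to $E_\xi\oplus E_1$. The signatures of the three bundles are constant on $M^0$, so $Bg$ is positive definite.

Now $A$ is diagonalisable, and \eqref{hess} gives $\nabla\Lambda=B(1-\xi)\Id-BA$. This is \eqref{ext} with $\mu=B(1-\xi)$, and Tanno's theorem applies.
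\end{proof}

\subsection{The proof of the upper bounds}

Under the hypotheses of Theorem~\ref{main}, we now know that the mobility is two and that $\Gamma_1$ fixes $\infty$. So $\mathcal O$ is finite. If $M$ is closed, then $\Gamma_1$ has index at most two by Proposition~\ref{nogap}, which proves (2).

For (1) we may assume $|\mathcal O|\ge3$, since $N(p,q)\ge2$. Then $\Gamma$ acts faithfully on $\mathcal O$ and is finite. Its orientation preserving subgroup is cyclic, of order $m$ say, with $|\mathcal O|\le2m$ and hence $m\ge2$.

The orbit of $\infty$ under this cyclic group cuts $\RP^1$ into $m$ open arcs, which are permuted transitively. Nonconstant eigenvalues are real and cannot cross $\mathcal O$. So there is an $r\ge1$ such that, at every point of $M$, each arc contains exactly $r$ eigenvalues counted with multiplicity, at least one of them nonconstant. In particular $mr\le n$.

Choose $\psi$ inducing a suitable generator, and a basis $\eta,\eta'$ of $\mathcal S$, such that $\zeta(u)=\eta\cos u+\eta'\sin u$ satisfies
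\[
\psi^*\zeta(u)=\kappa\,\zeta(u+\pi/m)
\]
for a real constant $\kappa\ne0$. At any point of $M$, the determinant of the Hermitian form $\zeta(u)$ has $r$ zeros for $0<u<\pi/m$, counted with multiplicity. Over this interval the negative index of $\zeta(u)$ therefore changes by at most $r$, and by a number congruent to $r$ modulo $2$.

\emph{The case $p\ne q$.} Pullback preserves signature, and $(\psi^m)^*\eta=-\kappa^m\eta$. So $\kappa<0$ and $m$ is odd. Then $\zeta(\pi/m)$ has signature $(q,p)$, whence $r\ge|p-q|=\nu$. Thus $m\nu\le n$, and $2m\le N(p,q)$.

\emph{The case $p=q$.} Now $r$ is even, so $m\nu\le n$, and we are done if $m$ is odd. If $m$ is even and $r\ge4$, then $(m+1)\nu\le4m\le n$, and we are done again. It remains to exclude the case that $m$ is even and $r=2$.

In that case $\psi^m$ preserves $A$ and multiplies $g$ by a negative constant. Let $V$ be the rank two spectral subbundle belonging to one arc. It is preserved by $\psi^m$, so it has signature $(1,1)$. The trace-free part $A_0$ of $A|_V$ has real eigenvalues. So the form $h(A_0\cdot,\cdot)$ has nonnegative determinant and is semidefinite.

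Suppose $A_0=0$ at a point. Then all null vectors of $V$ are eigenvectors there, and they span $V$. Proposition~\ref{real} and \eqref{dtau} give $d\tr(A|_V)=0$. This cannot happen on $M^0$. Indeed, $\cn$ is the product of two coprime monic factors, with roots inside and outside the arc, and their coefficients have independent differentials on $M^0$. Hence $h(A_0\cdot,\cdot)$ has a fixed sign on the connected set $M^0$. But $\psi^m$ preserves $M^0$ and reverses this sign. This contradiction proves (1).\qed

\section{Examples with maximal index}\label{s:examples}

Fix $(p,q)$ and an odd $m\ge1$ with $\ell:=m\nu\le n$. Then $k=(n-\ell)/2$ is an integer. We construct a complete metric of signature $(p,q)$, on a manifold diffeomorphic to $\R^{2n}$, for which the index is at least $2m$. Taking $m$ maximal finishes the proof of Theorem~\ref{main}.

\subsection{The metric}

Choose a smooth function $f_0$, compactly supported in $(-\frac\pi{4m},\frac\pi{4m})$, which is nonzero exactly on $\nu$ open intervals with disjoint closures. If $p\ne q$, we require that its signs alternate and that $f_0(-u)=(-1)^{\nu+1}f_0(u)$. If $p=q$, we require it to be even and nonnegative. With $u_0=\frac\pi2+\frac\pi{4m}$, put
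\[
f(u)=\sum_{b\in\Z}(-1)^{b(\nu+1)}f_0\Bigl(u-u_0-\frac{b\pi}m\Bigr),\qquad
\Theta(\xi)=(1+\xi^2)^{\frac{\ell+1}2}f(\arctan\xi).
\]
Then $\{\Theta\ne0\}$ consists of $\ell$ bounded intervals $I_1<\dots<I_\ell$ with disjoint closures, arranged in $m$ blocks of $\nu$.

Let $S=\C^k\oplus\C^k$, with the Hermitian form $h_S((z,w),(z',w'))=\langle z,w'\rangle+\langle w,z'\rangle$ and the Hermitian endomorphism $A_S(z,w)=(iz,-iw)$. On
\[
M=I_1\times\dots\times I_\ell\times\R^\ell\times S\ni(\xi,t,y)
\]
define $g$, $J$ and $A$ by \eqref{normal} and \eqref{normalJ}, with $\Theta_j=\Theta(\xi_j)$ and
\[
\theta:=\sum_r\theta_r\partial_{t_r}=dt-\tfrac12\,\omega_S\bigl(K(A_S)y,dy\bigr).
\]

The horizontal distribution has signature $(k,k)$, and the sign of $g$ on the $\xi_j$-eigenline is that of $(-1)^{\ell-j}\Theta|_{I_j}$. If $p\ne q$, this sign is constant on each block and alternates between the blocks, whose number is odd. If $p=q$, each block contributes one sign of each kind. So $g$ or $-g$ has signature $(p,q)$.

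\begin{prop}
The metric $g$ is complete, and $[\CProj(J,g):\Aff(J,g)]\ge2m$.
\end{prop}

\subsection{Completeness}

Consider a geodesic on a bounded time interval. The function $P$ has no real poles, since $\cc=(s^2+1)^k$, and the $|\Delta_j|$ are bounded away from zero. Also $\Theta$ vanishes to infinite order on $\partial I_j$. So \eqref{geod} gives
\[
|\dot\xi_j|\le C|\Theta(\xi_j)|^{1/2}\le C'\operatorname{dist}(\xi_j,\partial I_j),
\]
and $\xi$ stays in a compact subset of $\prod_jI_j$. The momenta of the Killing fields $\partial_{t_r}$ are conserved, so $\theta(\dot\gamma)$ is bounded.

For $Y\in S$, the field $Y+\frac12\omega_S(K(A_S)Y,y)$ preserves $\theta$ and is Killing. Its momentum is $g_S(\cn(A_S)\dot y,Y)$ plus a linear function of $y$ whose coefficients are constant along $\gamma$. Hence $|\dot y|\le C(1+|y|)$. It follows that $y$, $\dot y$, $\dot t$ and $t$ are bounded. Thus $\dot\gamma$ stays in a compact subset of $TM$, and $g$ is complete.

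\subsection{The transformations}

The maps $u\mapsto u+\pi/m$ and $u\mapsto2u_0-u$ generate a dihedral group of $2m$ M\"obius transformations of $\xi=\tan u$. By the choice of $u_0$, the stabiliser of $\infty$ is trivial. Represent an element $T(s)=(as+b)/(cs+d)$ of this group by an orthogonal matrix, with determinant $e=\pm1$.

The generators preserve $f$ up to sign, and $f(u+\pi)=(-1)^{\ell+1}f(u)$ because $m$ is odd. Thus $\Theta$ is the restriction to a line of a homogeneous function of degree $\ell+1$ on $\R^2$ which is invariant up to sign. That is, for some $\kappa=\pm1$ depending only on $T$,
\begin{equation}\label{equiv}
(c\xi+d)^{\ell+1}\Theta(T\xi)=e\kappa\,\Theta(\xi).
\end{equation}

Define $T_*\in\mathrm{GL}(\ell,\R)$ by $T_*K(s)=\kappa(cs+d)^{\ell-1}K(Ts)$. Put $\lambda=\kappa(ci+d)^{\ell-1}$, and let $L(z,w)$ be $(\lambda z,w)$ if $e=1$ and $(w,\lambda z)$ if $e=-1$. Since $T(i)=ei$, we have
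\begin{equation}\label{L}
A_SL=L\,T(A_S),\qquad L^*h_S=\kappa\,h_S\bigl((cA_S+d)^{\ell-1}\cdot,\cdot\bigr).
\end{equation}
Let $\phi_T(\xi,t,y)=(\xi',T_*t,Ly)$, where $\xi'_{j'}=T\xi_j$ if $T(I_j)=I_{j'}$.

By \eqref{L}, $\phi_T^*\theta=T_*\theta$. So $\phi_T$ preserves the horizontal distribution, on which it is complex linear. It sends $\partial_{\xi_j}$ to $T'(\xi_j)\partial_{\xi_{j'}}$ and, by \eqref{normalJ} and \eqref{equiv}, $J\partial_{\xi_j}$ to $T'(\xi_j)J\partial_{\xi_{j'}}$. Thus $\phi_T$ is a biholomorphism.

Put $D=\prod_j(c\xi_j+d)$, which equals $\det(cA+d)$ because $|ci+d|=1$. Then
\[
\Delta_{j'}(\xi')=\frac{e^{\ell-1}\Delta_j(\xi)}{D\,(c\xi_j+d)^{\ell-2}},\qquad
\prod_j(Ts-T\xi_j)=\frac{e^\ell\cn(s)}{D\,(cs+d)^\ell}.
\]
Using the first identity and \eqref{equiv} on the eigenlines, and the second identity and \eqref{L} on the horizontal distribution, we obtain
\[
\phi_T^*g=\kappa e^\ell D^{-1}g\bigl((cA+d)^{-1}\cdot,\cdot\bigr)=\pm g_{cA+d}.
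\]
Hence $\phi_T$ is c-projective. The $2m$ points $-d/c=T^{-1}(\infty)$ are distinct, so no two of the functions $D$ are proportional. By \eqref{conn}, the $2m$ connections $\phi_T^*\nabla$ are distinct. The $\phi_T$ therefore lie in distinct cosets of $\Aff(J,g)$.\qed

\section{Outlook}

We have not decided in which signatures the bound two is attained by closed manifolds. Nor do our arguments answer the questions of \cite{Z} in real projective geometry. They rely throughout on the Killing fields $J\grad\sigma_r$, which have no counterpart there.

\end{document}
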